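\documentclass[reqno, 11pt, oneside]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=2cm, a4paper]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\Law}{\mathcal{L}^1}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[]{A short proof of the convergence of tamed schemes for McKean--Vlasov Equations with Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\noindent
Kumar, Neelima, Reisinger and Stockinger showed that a tamed Milstein scheme for McKean--Vlasov equations with common noise and super-linear coefficients has strong order $1$, uniformly in the number of particles. We give a short, self-contained proof, under a weaker moment condition. The moments of the scheme are bounded by one application of Zakai's inequality per time step. The rate is obtained by adding to the scheme a corrector of the size of the time step, after which one Taylor expansion treats drift and diffusion together. The same lemmas give the other two theorems of their paper, on well-posedness and on the tamed Euler scheme.
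\end{abstract}
\maketitle

\section{Introduction}
Fix $T>0$, and let $W$ and $W^0$ be independent Wiener processes of dimensions $m$ and $m^0$. The McKean--Vlasov equation in $\R^d$ with common noise $W^0$ reads
\begin{equation}\label{eq:MV}
X_t=X_0+\int_0^t b_s\big(X_s,\Law(X_s)\big)ds+\int_0^t\sigma_s\big(X_s,\Law(X_s)\big)dW_s+\int_0^t\sigma^0_s\big(X_s,\Law(X_s)\big)dW^0_s,
\end{equation}
where $\Law(X_s)$ is the law of $X_s$ conditional on the common noise. To simulate it, one replaces this law by the empirical measure of $N$ particles and then discretises time. If the coefficients grow super-linearly, an explicit scheme has to be modified, for instance by taming \cite{HJK,sabanis}.

Kumar, Neelima, Reisinger and Stockinger \cite{KNRS} obtained three theorems in this setting: \eqref{eq:MV} is well posed, a tamed Euler scheme has strong order $1/2$, and a tamed Milstein scheme has strong order $1$. The error bounds are uniform in $N$ and have the supremum over time inside the expectation. The Milstein theorem takes up most of their paper, with nine lemmas and two corollaries, and it is our main concern. We do the following.
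\begin{itemize}
\item We prove the Milstein theorem (Theorem \ref{thm:milstein}). The restriction $p<p_0/(2\rho+4)$ of \cite{KNRS} on the error exponent is relaxed to $p<p_0/(2\rho+2)$. Here $p_0$ is the order of the initial moment and $\rho$ measures the growth of the coefficients.
\item On the way, we prove the well-posedness theorem and the Euler theorem (Theorems \ref{thm:eu} and \ref{thm:euler}).
\end{itemize}
No result of \cite{KNRS} is used. We make explicit two conditions that its proofs use tacitly. The drift must be integrable in time, and the range of error exponents must contain $p=2$. Without them the statements are false, see Remarks \ref{rem:int} and \ref{rem:small}.

The proof in \cite{KNRS} has two long parts, and both are removed here. The first is the moment bound \cite[Lemmas 3.2 and 4.3]{KNRS}. It\^o's formula along the scheme produces cross terms that are too large to be estimated directly, so each has to be centred and expanded again. Instead, we freeze the state at the start of a step, add the drift of that step to the starting point, and apply Zakai's inequality \cite{zakai} to the remaining stochastic integral. The constant $q-1$ in this inequality matches the coercivity condition, and nothing needs to be centred (Lemma \ref{lem:mb}).

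The second is the drift error \cite[Lemma 4.9]{KNRS}. With time step $h$, the drift of the scheme $Y$ is off by a term of size $h^{1/2}$ whose leading part is conditionally centred. In \cite{KNRS} this term is paired with the global error, which is then expanded over the last step. Instead, we integrate the centred part in time to get a process $R$ of size $h$, and study $Y+R$. This process solves the particle system up to errors of size $h$ in both coefficients. The perturbation lemma used for the Euler scheme therefore applies to it unchanged.

The ingredients have precedents. Lemma \ref{lem:pert} is an elementary estimate of the kind developed by Hutzenthaler and Jentzen \cite{HJ}. Summing centred local errors by a discrete martingale inequality, as in Lemma \ref{lem:centred}, is classical \cite{KP,WG}. It also underlies the Spijker-norm analysis of Kruse and Wu \cite{KW} and of Biswas et al.\ \cite{BKNRR} for Lipschitz coefficients. The corrector $R$ is a tamed form of one term of the It\^o--Taylor scheme of order $3/2$ \cite[Section 10.4]{KP}, and Yan \cite{yan} studies a variant of the Milstein scheme containing that term. In our argument it appears only in the proof. Our contribution is the way this term and Zakai's inequality are used, which we have not found in the literature on tamed schemes.

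The closest later work is that of Zhu, Zhao and Gan \cite{ZZG}, who treat a family of Milstein-type schemes without common noise. They bound moments by binomial expansions, up to a fraction of the order of the initial moment, and their error bound has the supremum over time outside the expectation. Biswas, Kumar, Reisinger and Schwarz \cite{BKRS} allow jumps and obtain $L^2$-rates arbitrarily close to one. For ordinary SDEs, Dai and Wang \cite{DW} point out that the estimate of \cite{HJ}, applied to a scheme, cannot give more than order $1/2$. They reach order one by expanding a twice differentiable drift inside that estimate. These papers cover equations or schemes that we do not consider.

Section 2 contains the well-posedness theorem. Section 3 contains the two lemmas shared by the schemes, and the Euler theorem. Section 4 proves the Milstein theorem. Sections 3 and 4 use only the assumptions of Section 2, not its theorem.

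\subsection*{Probabilistic framework}\hfill\\
As in \cite{CD2,KNRS}, we work on the completed product of two filtered probability spaces $\Omega^0$ and $\Omega^1$, with the usual augmentation $(\mathcal F_t)$ of the product filtration. The first factor carries $W^0$. The second carries $(X_0,W)$ and independent copies $(X_0^i,W^i)$, $i\geq1$. The initial values are $\mathcal F_0$-measurable, and the noises are jointly Wiener processes for $(\mathcal F_t)$. We write $E^1$ for integration over $\Omega^1$ and $\Law(U)(\omega^0)$ for the law of $U(\omega^0,\cdot)$. If $U$ is a continuous adapted process with $E\sup_t|U_t|^2<\infty$, then $\Law(U_t)$ has an adapted version with continuous paths in $\mathcal P_2(\R^d)$ \cite[Lemma 2.5]{CD2}. Here $\mathcal P_2(\R^d)$ is the space of probability measures with finite second moment, equipped with the Wasserstein distance $\W$. The coefficients are measurable functions on $[0,T]\times\R^d\times\mathcal P_2(\R^d)$.

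\subsection*{Notations}\hfill\\
We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms and $xy$ for the inner product. The two noises are merged by setting
\[
g:=(\sigma,\sigma^0),\qquad B:=(W,W^0),\qquad B^i:=(W^i,W^0),
\]
so that $|g|^2=|\sigma|^2+|\sigma^0|^2$. No estimate below needs the $B^i$ to be independent of each other.

For $x=(x^1,\dots,x^N)\in(\R^d)^N$, put
\[
\mu^x:=\frac1N\sum_{j=1}^N\delta_{x^j},\qquad |x|_N:=\Big(\frac1N\sum_{j=1}^N|x^j|^2\Big)^{1/2},\qquad \ang{x}_i:=|x^i|+|x|_N,\qquad V^i(x):=1+\ang{x}_i .
\]
Then $\W(\mu^x,\mu^y)\le|x-y|_N$. For a function $f$ on $\R^d\times\mathcal P_2(\R^d)$, let $f^i(x):=f(x^i,\mu^x)$ and $f(x):=(f^i(x))_{i\le N}$.

For a random variable, $\|U\|_r:=(E|U|^r)^{1/r}$. For a family $U=(U^i)_{i\le N}$, we set $\|U\|_r:=\max_i\|U^i\|_r$. Minkowski's inequality in $L^{r/2}$ gives
\begin{equation}\label{eq:mink}
\|\ang{U}_i\|_r\le2\|U\|_r,\qquad r\ge2 .
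\end{equation}
For a process, $U^*:=\sup_{t\le T}|U_t|$, taken for each $i$ separately in the case of a family.

The time step is $h:=1/n$ with $n\in\mathbb N$. We write $t_k:=kh$ and $\kappa=\kappa(t):=\lfloor nt\rfloor/n$. Constants $K$ may differ between occurrences and never depend on $n$, $N$, $i$ or $t$.

\subsection*{Differentiability of functions of measures}\hfill\\
Lift a real function $f$ on $\R^d\times\mathcal P_2(\R^d)$ to $F(z,Z):=f(z,\mathrm{Law}(Z))$, where $Z$ ranges over the square integrable random vectors on an atomless probability space. The function $f$ has Lions derivative $\partial_\mu f$ if $F(z,\cdot)$ is Fr\'echet differentiable with gradient $\partial_\mu f(z,\mathrm{Law}(Z),Z)$. If $J$ is uniform on $\{1,\dots,N\}$, then $f^i(x)=F(x^i,x^J)$. So if $F$ is $C^1$, the chain rule shows that $f^i$ is $C^1$ on $(\R^d)^N$, with
\begin{equation}\label{eq:D}
Df^i(x)v=\partial_xf(x^i,\mu^x)v^i+\frac1N\sum_{j=1}^N\partial_\mu f(x^i,\mu^x,x^j)v^j ;
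\end{equation}
compare \cite[Proposition 5.35]{CD1}. Vectors and matrices are differentiated entrywise.

\subsection*{Auxiliary Lemmas}\hfill\\
The next three lemmas are standard, and we include their proofs. All integrands are progressively measurable.

\begin{lem}\label{lem:ito}
Let $r\ge2$ and $\lambda\ge0$. Suppose that $dZ^i=a^i\,dt+c^i\,dB^i$ for $i\le N$, and that
\[
2Z^ia^i+(r-1)|c^i|^2\le\lambda\big(|Z^i|^2+|Z|_N^2\big)+|\varphi^i|^2 .
\]
Put $A_t:=\|Z_0\|_r^r+\int_0^t\|\varphi_s\|_r^r\,ds$. Then, for $t\le T$ and $0<p<r$,
\[
\|Z_t\|_r^r\le KA_t,\qquad \|Z^*\|_p^r\le KA_T,
\]
where $K$ depends only on $r$, $\lambda$, $T$ and, in the second bound, $p$.
\end{lem}
\begin{proof}
By It\^o's formula, the drift of $|Z^i|^r$ is at most $\frac r2|Z^i|^{r-2}\big(2Z^ia^i+(r-1)|c^i|^2\big)$. By the inequalities of Young and Jensen, this is at most $KU^i+|\varphi^i|^r$, where $U^i:=|Z^i|^r+\frac1N\sum_j|Z^j|^r$. Hence $U^i$ has drift at most $KU^i+|\varphi^i|^r+\frac1N\sum_j|\varphi^j|^r$. Localising the martingale part of $e^{-Kt}U^i_t$ and using Fatou's lemma, we get $E|Z^i_\tau|^r\le2e^{KT}A_t$ for every stopping time $\tau\le t$.

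The choice $\tau=t$ gives the first bound. The choice $\tau=T\wedge\inf\{t:|Z^i_t|\ge u\}$ gives $P((Z^i)^*\ge u)\le\min\{1,KA_Tu^{-r}\}$. Integrating against $pu^{p-1}du$ gives the second.
\end{proof}

\begin{lem}[Zakai's inequality, cf.\ \cite{zakai}]\label{lem:zakai}
Let $q\ge2$, $z\in\R^d$ and $\sup_u\|c_u\|_q<\infty$. Then, for $s\le t$,
\[
\Big\|z+\int_s^tc_u\,dB_u\Big\|_q^2\le|z|^2+(q-1)\int_s^t\|c_u\|_q^2\,du .
\]
\end{lem}
\begin{proof}
Call the process on the left $Z_t$. It is bounded in $L^q$ by the Burkholder--Davis--Gundy inequality. For $\varepsilon>0$, It\^o's formula and H\"older's inequality give
\[
\|Z_t\|_q^q\le v(t):=\varepsilon+|z|^q+\frac{q(q-1)}2\int_s^t\|Z_u\|_q^{q-2}\|c_u\|_q^2\,du .
\]
Thus $(v^{2/q})'\le(q-1)\|c\|_q^2$ almost everywhere. Integrate and let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:centred}
Let $q\ge2$, let $E[M_t\,|\,\mathcal F_{\kappa(t)}]=0$ for all $t\le T$, and put $R_t:=\int_0^tM_s\,ds$. Then
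\[
\|R^*\|_q\le Kh^{1/2}\sup_t\|M_t\|_q .
\]
\end{lem}
\begin{proof}
Assume that the right-hand side is finite. Let $I_k:=\int_{t_k}^{t_{k+1}\wedge T}|M_s|\,ds$ for $t_k<T$, and $S:=(\sum_kI_k^2)^{1/2}$. Then $R^*\le\max_k|R_{t_k}|+S$. The sequence $(R_{t_k})$ is a martingale with increments bounded by $I_k$. So the Burkholder--Davis--Gundy and Minkowski inequalities give
\[
\|R^*\|_q^2\le K\|S\|_q^2\le K\sum_k\|I_k\|_q^2\le Kh\sup_t\|M_t\|_q^2 .\qedhere
\]
\end{proof}

We also quote the classical existence theorem for SDEs without measure dependence.

\begin{lem}[\cite{GK}; Theorem 3.1.1 in \cite{PR}]\label{lem:GK}
Let $a_t(x)$ and $c_t(x)$ be progressively measurable random coefficients on a Euclidean space, continuous in $x$, with $\int_0^T\sup_{|x|\le k}(|a_t(x)|+|c_t(x)|^2)dt<\infty$ almost surely for every $k$. Suppose that, for all $t,x,y$,
\[
2(x-y)(a_t(x)-a_t(y))+|c_t(x)-c_t(y)|^2\le\Lambda_t|x-y|^2,\qquad 2xa_t(x)+|c_t(x)|^2\le\Lambda_t(1+|x|^2),
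\]
where $\Lambda\geq0$ is adapted and has integrable paths. Then the SDE with drift $a$ and diffusion $c$ has a unique continuous adapted solution for each $\mathcal F_0$-measurable initial value.
\end{lem}

\section{Existence, Uniqueness and Moment Bound}
We use the usual Picard iteration on processes, so no space of random measures is needed. In all assumptions, $L>0$ is a constant, and the conditions hold for all $s,t\in[0,T]$, $x,\bar x,y,\bar y\in\R^d$ and $\mu,\bar\mu\in\mathcal P_2(\R^d)$.

\begin{assumption}\label{as:x0}
$X_0\in L^{p_0}$, where $p_0>2$.
\end{assumption}
\begin{assumption}\label{as:coer}
$2xb_t(x,\mu)+(p_0-1)|g_t(x,\mu)|^2\le L\{(1+|x|)^2+\W^2(\mu,\delta_0)\}$.
\end{assumption}
\begin{assumption}\label{as:mon}
$2(x-\bar x)(b_t(x,\mu)-b_t(\bar x,\bar\mu))+|g_t(x,\mu)-g_t(\bar x,\bar\mu)|^2\le L\{|x-\bar x|^2+\W^2(\mu,\bar\mu)\}$.
\end{assumption}
\begin{assumption}\label{as:cont}
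The map $b_t(\cdot,\mu)$ is continuous, and $\int_0^T|b_t(x,\delta_0)|\,dt<\infty$.
\end{assumption}

\begin{rem}\label{rem:int}
These are the hypotheses of \cite[Theorem 2.1]{KNRS}, except that integrability in time is not stated there. It cannot be omitted. For $X_0=1$, $g=0$ and $b_t(x,\mu)=-x/t$ (with $b_0=0$), all the other conditions hold, but the drift integral diverges along every continuous path starting at $1$. In Sections 3 and 4, integrability follows from the other assumptions.
\end{rem}

A strong solution is a continuous adapted process with $\sup_tE|X_t|^2<\infty$ that satisfies \eqref{eq:MV}.

\begin{thm}[\textbf{Existence, Uniqueness and Moment Bound}]\label{thm:eu}
Under Assumptions \ref{as:x0}--\ref{as:cont}, equation \eqref{eq:MV} has exactly one strong solution. For $0<q<p_0$,
\[
\sup_{t\le T}E|X_t|^{p_0}\le K,\qquad E\sup_{t\le T}|X_t|^q\le K,
\]
where $K$ depends only on $L$, $T$, $p_0$, $E|X_0|^{p_0}$ and, in the second bound, $q$.
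\end{thm}
\begin{proof}
Let $\mathcal S$ be the set of continuous adapted processes $U$ with $\|U^*\|_2+\sup_t\|U_t\|_{p_0}<\infty$. For $U\in\mathcal S$, let $\Phi(U)$ be the solution of
\[
dZ_t=b_t(Z_t,\Law(U_t))\,dt+g_t(Z_t,\Law(U_t))\,dB_t,\qquad Z_0=X_0 .
\]
To apply Lemma \ref{lem:GK}, we only need to check continuity and integrability. Assumption \ref{as:mon} transfers continuity in $x$ from $b$ to $g$. For $|x|\le k$, some vertex $y$ of $[-k-1,k+1]^d$ satisfies $(x-y)b_t(x,\mu)\ge|b_t(x,\mu)|$, as one sees by matching signs. Assumption \ref{as:mon} then gives $|b_t(x,\mu)|\le K_k\{1+|b_t(y,\delta_0)|+\W^2(\mu,\delta_0)\}$, and Assumption \ref{as:coer} gives the same bound for $|g_t(x,\mu)|^2$. There are finitely many vertices, so integrability follows.

Now use Lemma \ref{lem:ito} with $N=1$, together with $\W^2(\Law(U_t),\Law(U'_t))\le E^1|U_t-U_t'|^2$ and Jensen's inequality. With $r=p_0$ and Assumption \ref{as:coer}, and then with $r=2$ and Assumption \ref{as:mon}, we get
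\begin{align}
\|\Phi(U)_t\|_{p_0}^{p_0}&\le C+C\int_0^t\|U_s\|_{p_0}^{p_0}\,ds,\label{eq:P1}\\
\|\Phi(U)_t-\Phi(U')_t\|_2^2&\le C\int_0^t\|U_s-U'_s\|_2^2\,ds,\label{eq:P2}
\end{align}
for some $C\ge E|X_0|^{p_0}$. Up to a constant, the right-hand sides at $t=T$ also bound $\|\Phi(U)^*\|_q^{p_0}$ and $\|(\Phi(U)-\Phi(U'))^*\|_1^2$, respectively. In particular, $\Phi$ maps $\mathcal S$ into itself.

Let $U^{(0)}\equiv X_0$ and $U^{(k+1)}:=\Phi(U^{(k)})$. Induction in \eqref{eq:P1} gives $\|U^{(k)}_t\|_{p_0}^{p_0}\le Ce^{Ct}$, and hence $\|(U^{(k)})^*\|_q\le K$. Induction in \eqref{eq:P2} gives
\[
\sup_t\|U^{(k+1)}_t-U^{(k)}_t\|_2^2+\|(U^{(k+1)}-U^{(k)})^*\|_1^2\le K(CT)^k/k!\,.
\]
So $U^{(k)}$ converges to a continuous adapted process $X$, uniformly in $t$, both almost surely and in $L^2$. By Fatou's lemma, $X$ obeys the stated bounds and lies in $\mathcal S$. Taking $U=X$ and $U'=U^{(k)}$ in \eqref{eq:P2} shows that $\Phi(X)=X$. Finally, the derivation of \eqref{eq:P2} applies to any two strong solutions, so they coincide by Gronwall's lemma.
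\end{proof}

\section{Tamed Euler Scheme}
This section proves a moment bound and a perturbation lemma in a form that serves both schemes. From now on Assumptions \ref{as:x0} and \ref{as:coer} are in force, together with the following conditions of \cite[Section 3]{KNRS}.

\begin{assumption}\label{as:mon2}
For some $p_1>2$,
\[
2(x-\bar x)(b_t(x,\mu)-b_t(\bar x,\bar\mu))+(p_1-1)|g_t(x,\mu)-g_t(\bar x,\bar\mu)|^2\le L\{|x-\bar x|^2+\W^2(\mu,\bar\mu)\}.
\]
\end{assumption}
\begin{assumption}\label{as:poly}
For some $\rho>0$,
\[
|b_t(x,\mu)-b_t(\bar x,\bar\mu)|\le L\{(1+|x|+|\bar x|)^{\rho/2}|x-\bar x|+\W(\mu,\bar\mu)\}.
\]
\end{assumption}
\begin{assumption}\label{as:holder}
$|b_t(x,\mu)-b_s(x,\mu)|+|g_t(x,\mu)-g_s(x,\mu)|\le L|t-s|^{1/2}$.
\end{assumption}

Below, $f$ stands for either $b$ or $g$, and $\ell_b:=1/2$, $\ell_g:=1/4$.

\begin{rem}
For $x,y\in(\R^d)^N$,
\begin{align}
|f^i_t(x)-f^i_t(y)|&\le K\{(1+|x^i|+|y^i|)^{\ell_f\rho}|x^i-y^i|+|x-y|_N\},\label{eq:lip}\\
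|f^i_t(x)|&\le K(1+|x^i|)^{\ell_f\rho}\,V^i(x).\label{eq:growth}
\end{align}
For $b$, \eqref{eq:lip} is Assumption \ref{as:poly}. For $g$, insert that assumption into Assumption \ref{as:mon2}. Taking $y=0$ gives \eqref{eq:growth}, because $f_t(0,\delta_0)$ is bounded by Assumption \ref{as:holder}.
\end{rem}

The interacting particle system $X^N=(X^{i,N})_{i\le N}$ is
\begin{equation}\label{eq:IPS}
X^{i,N}_t=X_0^i+\int_0^tb^i_s(X^N_s)\,ds+\int_0^tg^i_s(X^N_s)\,dB^i_s .
\end{equation}
It has a unique solution by Lemma \ref{lem:GK} in $\R^{dN}$, as one sees by summing Assumptions \ref{as:coer} and \ref{as:mon2} over the particles.

For $\gamma\in\{1/2,1\}$, define the taming factor $\theta^i(x):=\big(1+(h|x^i|^\rho)^\gamma\big)^{-1}$. Since $u^\ell\le1+u^\gamma$ for $u\geq 0$ and $0\le\ell\le\gamma$,
\begin{equation}\label{eq:theta}
\theta^i(x)(1+|x^i|)^{\ell\rho}\le Kh^{-\ell},\qquad 0\le\ell\le\gamma .
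\end{equation}
Also $1-\theta^i(x)\le(h|x^i|^\rho)^\gamma$. With \eqref{eq:growth}, these two bounds give
\begin{equation}\label{eq:tame}
\theta^i(x)|b^i_t(x)|\le Kh^{-1/2}V^i(x),\qquad (1-\theta^i(x))|f^i_t(x)|\le Kh^\gamma V^i(x)^{\gamma\rho+\rho/2+1}.
\end{equation}
Both schemes have the form
\begin{equation}\label{eq:scheme}
Y^i_t=X^i_0+\int_0^t\bar b^i_s\,ds+\int_0^t(\bar g^i_s+\Gamma^i_s)\,dB^i_s,\qquad \bar f^i_t:=\theta^i(Y_\kappa)f^i_\kappa(Y_\kappa),
\end{equation}
where $\Gamma^i_t$ is a measurable function of $t$, $Y_\kappa$ and $(B^j_t-B^j_\kappa)_{j\le N}$. In \cite{KNRS}, $Y^i$ is denoted by $X^{i,N,n}$. The \emph{tamed Euler scheme} is the case $\gamma=1/2$, $\Gamma=0$.

During one step, the scheme is a function of its starting point $Y_{t_k}$ and of Wiener increments independent of $\mathcal F_{t_k}$. We write $\|\cdot\|_{q,x}$ for the $L^q$-norm of such a function when the starting point is frozen at $x\in(\R^d)^N$. At $x=Y_{t_k}$, this is the conditional $L^q$-norm given $\mathcal F_{t_k}$.

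\begin{lem}[\textbf{Moment Bound}]\label{lem:mb}
Let $\gamma\in\{1/2,1\}$ and $2\le q<p_0$. If $\|\Gamma^i_t\|_{q,x}\le KV^i(x)$ for all $i$, $t$ and $x$, then $\sup_{t\le T}\|Y_t\|_q\le K$.
\end{lem}
\begin{proof}
Let $t=t_k+\delta\le T$ with $0\le\delta\le h$. Freeze $Y_{t_k}=x$, and write $\theta,b,g,V$ for $\theta^i(x)$, $b^i_{t_k}(x)$, $g^i_{t_k}(x)$, $V^i(x)$. Lemma \ref{lem:zakai} with $z=x^i+\delta\theta b$ gives
\begin{align*}
\|Y^i_t\|_{q,x}^2&\le|x^i+\delta\theta b|^2+(q-1)\delta\big(\theta|g|+KV\big)^2\\
&\le|x^i|^2+\delta\theta\big(2x^ib+(p_0-1)|g|^2\big)+KhV^2\\
&\le|x^i|^2+KhV^2 .
\end{align*}
The second line uses $|\delta\theta b|^2\le KhV^2$ from \eqref{eq:tame}, Young's inequality with $q<p_0$, and $\theta^2\le\theta$. The third is Assumption \ref{as:coer}. Now put $x=Y_{t_k}$ and take $L^{q/2}$-norms. By \eqref{eq:mink},
\[
\|Y_t\|_q^2\le(1+Kh)\|Y_{t_k}\|_q^2+Kh .
\]
Iterating over at most $T/h+1$ steps proves the claim.
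\end{proof}

We denote the Euler noise increment by
\[
\xi^i_t:=\bar g^i_t\,(B^i_t-B^i_\kappa).
\]
Whenever Lemma \ref{lem:mb} applies, independence and \eqref{eq:growth} give
\begin{equation}\label{eq:xi}
\|\xi_t\|_{q/(\rho/4+1)}\le Kh^{1/2}.
\end{equation}

\begin{lem}[\textbf{Perturbation}]\label{lem:pert}
Let $2\le p<r<p_1$, and let $\hat Y^i_t=X^i_0+\int_0^t\hat b^i_s\,ds+\int_0^t\hat g^i_s\,dB^i_s$, $i\le N$, be any It\^o processes. Then
\[
\|(X^N-\hat Y)^*\|_p\le K\max_{f\in\{b,g\}}\sup_{t\le T}\|f_t(\hat Y_t)-\hat f_t\|_r .
\]
\end{lem}
\begin{proof}
Let $Z:=X^N-\hat Y$, $\alpha:=b(\hat Y)-\hat b$ and $\beta:=g(\hat Y)-\hat g$. The coefficients of $Z^i$ are
\[
a^i=b^i(X^N)-b^i(\hat Y)+\alpha^i,\qquad c^i=g^i(X^N)-g^i(\hat Y)+\beta^i .
\]
Since $r<p_1$, Young's inequality and Assumption \ref{as:mon2} give
\[
2Z^ia^i+(r-1)|c^i|^2\le K\big(|Z^i|^2+|Z|_N^2+|\alpha^i|^2+|\beta^i|^2\big).
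\]
Apply Lemma \ref{lem:ito}.
\end{proof}

\begin{thm}[\textbf{Rate of Convergence}]\label{thm:euler}
Let Assumptions \ref{as:x0}, \ref{as:coer} and \ref{as:mon2}--\ref{as:holder} hold, and let $2\le p<\min\{p_1,p_0/(\rho+1)\}$. Then the tamed Euler scheme satisfies
\[
\max_{i\le N}E\sup_{t\le T}|X^{i,N}_t-Y^i_t|^p\le Kn^{-p/2},
\]
with $K$ independent of $n$ and $N$.
\end{thm}
\begin{proof}
Choose $r\in(p,p_1)$ with $q:=(\rho+1)r<p_0$. By Lemma \ref{lem:mb}, $U:=V^i(Y_\kappa)+V^i(Y_t)$ satisfies $\|U\|_q\le K$. By \eqref{eq:tame} and \eqref{eq:xi}, the increment $\Delta:=Y_t-Y_\kappa=(t-\kappa)\bar b_t+\xi_t$ satisfies $\|\Delta\|_{q/(\rho/4+1)}\le Kh^{1/2}$. Assumption \ref{as:holder}, \eqref{eq:tame} and \eqref{eq:lip} give
\[
|f^i_t(Y_t)-\bar f^i_t|\le K\big\{h^{1/2}U^{\rho+1}+U^{\rho/2}\ang{\Delta}_i\big\}.
\]
Since $\rho/2+(\rho/4+1)\le\rho+1=q/r$, H\"older's inequality and \eqref{eq:mink} bound the $L^r$-norm of the right-hand side by $Kh^{1/2}$. Apply Lemma \ref{lem:pert} with $\hat Y=Y$.
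\end{proof}

\section{Tamed Milstein Scheme}
For order one we strengthen Assumption \ref{as:holder} and require one derivative of the coefficients.

\begin{assumption}\label{as:time}
$|b_t(x,\mu)-b_s(x,\mu)|+|g_t(x,\mu)-g_s(x,\mu)|\le L|t-s|$.
\end{assumption}
\begin{assumption}\label{as:der}
Every entry $\phi$ of $b_t$ or $g_t$ is differentiable in the state and in the measure, and
\begin{multline*}
|\partial_x\phi(x,\mu)-\partial_x\phi(\bar x,\bar\mu)|+|\partial_\mu\phi(x,\mu,y)-\partial_\mu\phi(\bar x,\bar\mu,\bar y)|\\
\le L\{(1+|x|+|\bar x|)^{\rho/2}|x-\bar x|+\W(\mu,\bar\mu)+|y-\bar y|\}.
\end{multline*}
\end{assumption}

Assumption \ref{as:der} follows from Assumptions 4.2 and 4.3 of \cite{KNRS}, where the weights have the exponents $\rho/2-1$, $\rho/4-1$, $\rho/2$ and $\rho/4$. It makes both partial derivatives of the lift of $\phi$ continuous, so \eqref{eq:D} applies.

\begin{rem}
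For $x,y,v\in(\R^d)^N$,
\begin{align}
|Df^i_t(x)v|&\le K\{(1+|x^i|)^{\ell_f\rho}|v^i|+|v|_N\},\label{eq:Dbound}\\
|f^i_t(x)-f^i_t(y)-Df^i_t(y)(x-y)|&\le K(1+|x^i|+|y^i|)^{\rho/2}\ang{x-y}_i^2 .\label{eq:taylor}
\end{align}
The first bound follows from \eqref{eq:lip} by taking difference quotients. For the second, put $v=x-y$ and $w=(1+|x^i|+|y^i|)^{\rho/2}$. For $u\in[0,1]$, \eqref{eq:D} and Assumption \ref{as:der} give
\[
|(Df^i_t(y+uv)-Df^i_t(y))v|\le Kw\ang{v}_i|v^i|+\frac KN\sum_{j=1}^N\big(w\ang{v}_i+|v^j|\big)|v^j|\le Kw\ang{v}_i^2 ,
\]
and we integrate over $u$.
\end{rem}

Take $\gamma=1$, and define for both $f=b$ and $f=g$
\[
\Gamma^{f,i}_t:=Df^i_\kappa(Y_\kappa)\,\xi_t .
\]
The \emph{tamed Milstein scheme} is \eqref{eq:scheme} with $\Gamma=\Gamma^g$. This is the scheme of \cite[Section 4]{KNRS}. The eight matrices $\Lambda$, $\bar\Lambda$ listed there arise by splitting $g$ into $\sigma$ and $\sigma^0$, the derivative \eqref{eq:D} into its two terms, and $\xi^j$ into its $W^j$ and $W^0$ parts. The process $\Gamma^b$ is not part of the scheme. Its integral will be the corrector.

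\begin{lem}[\textbf{Moment Bounds}]\label{lem:gamma}
Let $q<p_0$ be such that $q_1:=q/(3\rho/4+1)\ge2$. Then the tamed Milstein scheme satisfies, for $t\le T$ and $f\in\{b,g\}$,
\[
\|Y_t\|_q\le K,\qquad \|\Gamma^b_t\|_q\le Kh^{-1/4},\qquad \|\Gamma^f_t\|_{q_1}\le Kh^{1/2}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:growth}, and \eqref{eq:theta} with $\ell=\ell_f+1/4$,
\[
(1+|x^j|)^{\ell_f\rho}\|\xi^j_t\|_{q,x}\le Kh^{1/2}\theta^j(x)(1+|x^j|)^{(\ell_f+1/4)\rho}V^j(x)\le Kh^{1/4-\ell_f}V^j(x).
\]
Moreover, $(\frac1N\sum_jV^j(x)^2)^{1/2}\le1+2|x|_N\le2V^i(x)$. So \eqref{eq:Dbound} and Minkowski's inequality give
\[
\|\Gamma^{f,i}_t\|_{q,x}\le Kh^{1/4-\ell_f}V^i(x).
\]
For $f=g$ this is the hypothesis of Lemma \ref{lem:mb}, which yields the first bound. The case $f=b$ then yields the second. For the third, \eqref{eq:Dbound} gives $|\Gamma^{f,i}_t|\le KV^i(Y_\kappa)^{\rho/2}\ang{\xi_t}_i$, and we apply H\"older's inequality, \eqref{eq:mink} and \eqref{eq:xi}.
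\end{proof}

We can now prove the main theorem.

\begin{thm}[\textbf{Rate of Convergence}]\label{thm:milstein}
Let Assumptions \ref{as:x0}, \ref{as:coer}, \ref{as:mon2}, \ref{as:poly}, \ref{as:time} and \ref{as:der} hold, and let $2\le p<\min\{p_1,p_0/(2\rho+2)\}$. Then the tamed Milstein scheme satisfies
\[
\max_{i\le N}E\sup_{t\le T}|X^{i,N}_t-Y^i_t|^p\le Kn^{-p},
\]
with $K$ independent of $n$ and $N$.
\end{thm}
\begin{proof}
Choose $r\in(p,p_1)$ with $q:=(2\rho+2)r<p_0$, and note that $q_1=q/(3\rho/4+1)\ge2r$. Define
\[
R_t:=\int_0^t\Gamma^b_s\,ds,\qquad \hat Y:=Y+R .
\]
The variable $\Gamma^b_t$ is linear in the increments $B^j_t-B^j_\kappa$, with $\mathcal F_\kappa$-measurable coefficients. Hence $E[\Gamma^b_t\,|\,\mathcal F_\kappa]=0$, and Lemmas \ref{lem:centred} and \ref{lem:gamma} give
\begin{equation}\label{eq:R}
\|R^*\|_{q_1}\le Kh,\qquad \|R^*\|_q\le K .
\end{equation}
By the first bound, it is enough to prove the theorem with $\hat Y$ in place of $Y$. The coefficients of $\hat Y$ are $\hat f=\bar f+\Gamma^f$, for $f=b$ as well as for $f=g$. By Lemma \ref{lem:pert}, it therefore remains to show that
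\begin{equation}\label{eq:goal}
\|f_t(\hat Y_t)-\bar f_t-\Gamma^f_t\|_r\le Kh .
\end{equation}

Fix $t$ and put $\Delta:=\hat Y_t-Y_\kappa$. Then
\[
\Delta^i-\xi^i_t=(t-\kappa)\bar b^i_t+\int_\kappa^t\Gamma^{g,i}_s\,dB^i_s+R^i_t .
\]
Each term on the right has $L^{q_1}$-norm at most $Kh$. For the first, use \eqref{eq:growth} and Lemma \ref{lem:gamma}. For the second, use Lemmas \ref{lem:zakai} and \ref{lem:gamma}. For the third, use \eqref{eq:R}. Together with \eqref{eq:xi}, this gives
\begin{equation}\label{eq:Delta}
\|\Delta-\xi_t\|_{q_1}\le Kh,\qquad \|\Delta\|_{q_1}\le Kh^{1/2}.
\end{equation}

Now write
\begin{align*}
f^i_t(\hat Y_t)-\bar f^i_t-\Gamma^{f,i}_t
={}&\big[f^i_t(\hat Y_t)-f^i_\kappa(\hat Y_t)\big]+(1-\theta^i(Y_\kappa))f^i_\kappa(Y_\kappa)\\
&+\big[f^i_\kappa(\hat Y_t)-f^i_\kappa(Y_\kappa)-Df^i_\kappa(Y_\kappa)\Delta\big]+Df^i_\kappa(Y_\kappa)(\Delta-\xi_t).
\end{align*}
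Let $U:=V^i(Y_\kappa)+V^i(\hat Y_t)$, so that $\|U\|_q\le K$ by Lemma \ref{lem:gamma} and \eqref{eq:R}. We bound the four terms by Assumption \ref{as:time}, \eqref{eq:tame}, \eqref{eq:taylor} and \eqref{eq:Dbound}, respectively, and get
\[
|f^i_t(\hat Y_t)-\bar f^i_t-\Gamma^{f,i}_t|\le K\big\{h+hU^{3\rho/2+1}+U^{\rho/2}\big(\ang{\Delta}_i^2+\ang{\Delta-\xi_t}_i\big)\big\}.
\]
By \eqref{eq:mink} and \eqref{eq:Delta}, the factor $\ang{\Delta}_i^2+\ang{\Delta-\xi_t}_i$ has $L^{q_1/2}$-norm at most $Kh$. Since
\[
\frac{3\rho/2+1}{q}\le\frac1r\qquad\text{and}\qquad\frac{\rho/2}{q}+\frac2{q_1}=\frac{2\rho+2}{q}=\frac1r,
\]
H\"older's inequality gives \eqref{eq:goal}.
\end{proof}

\begin{rem}[\textbf{Exponents below $2$}]\label{rem:small}
By Jensen's inequality, Theorems \ref{thm:euler} and \ref{thm:milstein} extend to $0<p<2$ whenever they apply to $p=2$, that is, when $p_0>2\rho+2$ and $p_0>4\rho+4$, respectively. The statements in \cite{KNRS} mention no lower bound on $p$, but the proofs there apply It\^o's formula to $|\cdot|^p$ and need $p\ge2$. We make no claim for smaller $p_0$. There, both rates can fail for every $p>0$, as the following example shows.

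Take $d=1$, $g=0$, $b(x,\mu)=x+\int y\,\mu(dy)$ and $P(X_0>u)=u^{-4}$ for $u\ge1$. All assumptions, here and in \cite{KNRS}, hold with $p_0=3$ and $\rho=12$. In either scheme $Y^i$ is positive and increasing, so $\theta^i(Y_\kappa)\le1/2$ whenever $X^i_0\ge n^{1/12}$. Hence $e^i:=X^{i,N}-Y^i$ satisfies $e^i_0=0$ and
\[
\frac{de^i}{dt}\ge e^i+\frac1N\sum_{j=1}^Ne^j+\eta^i,\qquad \eta^i:=\tfrac12X^i_0\,\mathbf 1_{\{X^i_0\ge n^{1/12}\}} .
\]
Averaging over $i$ gives $\frac1N\sum_je^j_t\ge\frac tN\sum_j\eta^j$, and then $e^1_T\ge\frac{T^2}{2N}\sum_j\eta^j$. Since $E\eta^1=\frac23n^{-1/4}$, the law of large numbers and Fatou's lemma give $\liminf_{N\to\infty}E|e^1_T|^p\ge(T^2/3)^pn^{-p/4}$.
\end{rem}

\end{document}
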